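# An infinite stochastic web from a weak chirped modulation, and the fastest transport through it

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonic oscillator driven by a resonant plane wave possesses a stochastic cobweb. A weak, slow modulation of the wave angle is known from simulations to enlarge this web by a finite factor. We prove that an explicit chirped modulation of arbitrarily small depth $h$ makes it infinite. There is then an orbit that crosses one ring after another for ever, with energy proportional to $[t/\ln(1/h)]^{4/5}$. We also prove that no modulation of the same size does better: the exponent, the logarithm and the leading constant as $h\to0$ are all optimal. We extend the construction to inexact resonance and apply it to collisionless electrons in semiconductor superlattices.

## 1 Introduction

A charged particle gyrating in a magnetic field can draw energy from a wave whose frequency is a multiple of the gyration frequency. Chernikov et al. [1,2] found that the phase plane of this system is threaded by a cobweb of rings and spokes. The same equation governs a miniband electron in a semiconductor superlattice subject to an electric field and a tilted magnetic field [3].

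The skeleton of the cobweb is infinite, but in simulations the connected chaotic region ends after a few rings. Soskin et al. [4,5] proposed adding a small slow term $h\sin\Omega t$ to the wave angle. In their numerical example the radius of the web grew about 6 times, and the accessible energy about 36 times. They noted that the gain is limited, because the frequency of motion in the distant cells falls below any fixed $\Omega$.

Other mechanisms of acceleration are known. Two waves whose frequencies differ by a multiple of the cyclotron frequency accelerate ions coherently over a finite energy range [6]. Unlimited acceleration occurs for relativistic particles captured by a wave [7]. It also occurs in autoresonance, where a chirped drive follows the changing frequency of a strongly nonlinear oscillator [8]. To our knowledge, no weak modulation has been shown to make the cobweb infinite, and no sharp bound on transport through it has been given.

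This leaves two questions. *Can an arbitrarily weak modulation remove the limit on the size of the web? If so, how fast can the energy grow?*

We state the answers below. Section 2 reduces the motion to slow equations with controlled errors, and Section 3 constructs the escaping orbit. Section 4 proves the speed limit and treats inexact resonance and typical orbits. Section 5 turns to superlattices, and Section 6 concludes.

### 1.1 The modulated wave

In units where the oscillator frequency and the wave number equal one, the model is

$$\ddot q+q=\epsilon\sin(q-\psi),\qquad \psi=nt+\phi(t),\qquad n=1,2,\dots \tag{1}$$

The energy is $E=(q^2+\dot q^2)/2$ and the amplitude is $\rho=\sqrt{2E}$. We call a $C^2$ modulation *$h$-admissible* if $|\phi|,|\dot\phi|,|\ddot\phi|\le h$. Put

$$L=\ln(1/h),\qquad A=\tfrac54\sqrt{2\pi}\,n .$$

Our modulation is a single tone whose frequency approaches that of the oscillator:

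$$\phi(t)=h\cos\big(t-\Theta(t)\big),\qquad \Theta(t)=\beta(\epsilon t)^{2/5}. \tag{2}$$

The constant $\beta>0$ is arbitrary and needs no tuning.

**Theorem 1 (infinite web).** *There are $h_0,C>0$, depending only on $n$ and $\beta$, with the following property. For every $0<h<h_0$ and every $\epsilon>0$, the system (1), (2) has a solution on an interval $t\ge t_0>0$ such that, for all sufficiently large $t$,*

$$\left|\frac{L\,\rho(t)^{5/2}}{A\epsilon t}-1\right|\le CL^{-1/3}. \tag{3}$$

*The modulation is $h$-admissible for $t\ge t_0$. If $\epsilon\le h^2$, the solution starts inside the first ring, with $\rho(t_0)\le1+h$. In general $\rho(t_0)\le \epsilon^2h^{-4}+C$.*

**Theorem 2 (speed limit).** *There are $h_0,C>0$, depending only on $n$, such that for $0<h<h_0$, every $\epsilon>0$ and every $h$-admissible modulation, all solutions of (1) satisfy*

$$\limsup_{t\to\infty}\frac{\rho(t)^{5/2}}{t}\le\frac{A\epsilon}{L}\Big(1+C\frac{\ln L}{L}\Big). \tag{4}$$

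Thus the fastest growth available to a weak modulation is

$$E\simeq\frac12\left[\frac{5\sqrt{2\pi}\;n\epsilon\,t}{4\ln(1/h)}\right]^{4/5},$$

and the chirp (2) attains it.

The idea of matching a modulation to the frequency of the cells comes from [4,5]. Our other tools are classical: oscillatory integrals, Melnikov's integral [9], and the nested-interval construction used for the Sitnikov problem [10].

Below, $c$ and $C$ are positive constants depending only on $n$ and $\beta$, as are the constants implicit in $O(\cdot)$. We write $a\asymp b$ for $cb\le a\le Cb$. The symbol $o(\cdot)$ refers to $h\to0$, uniformly in $\epsilon$ and in the ring number.

## 2 Slow dynamics of the cobweb

### 2.1 Displacing the web

In the rotating frame, $Z=(q+i\dot q)e^{it}$ satisfies

$$\dot Z=i\epsilon e^{it}\sin(q-\psi),\qquad |Z|=\rho .$$

Suppose that $\phi=\mathrm{Re}(\zeta e^{-it})+\phi_1$ with a complex constant $\zeta$. Since $\mathrm{Re}(\zeta e^{-it})$ is a free oscillation, $q-\mathrm{Re}(\zeta e^{-it})$ solves (1) exactly, with modulation $\phi_1$. Its rotating-frame variable is

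$$z=Z-\zeta .$$

A tone at the oscillator frequency therefore just shifts the centre of the web to $\zeta$. The chirp (2) carries this centre slowly round a circle of radius $h$, so the rings move and an orbit can slip across them. By contrast, the slow Hamiltonian obtained in [4] for a low-frequency modulation remains proportional to $J_n(\rho)$, and in that approximation its rings are invariant.

We use the variables

$$\theta=\arg z,\qquad y=n(\theta-\pi/2),\qquad r^2=|z|^2+2\epsilon\cos(q-\psi).$$

The last term in $r^2$ removes a fast oscillation of the amplitude. We also define

$$f(r)=\sqrt{\tfrac{\pi r}{2}}\,J_n(r),\qquad g(r)=\sqrt{\tfrac{\pi r}{2}}\,J_n'(r),\qquad \lambda(r)=n\epsilon\sqrt{\tfrac2\pi}\;r^{-3/2}.$$

Standard properties of Bessel functions [11] give $df/dr=g+f/(2r)$ and, with $X=r-n\pi/2-\pi/4$,

$$f=\cos X+O(1/r),\qquad g=-\sin X+O(1/r). \tag{5}$$

The functions $f,g$ and their first two derivatives are bounded for $r\ge1/4$.

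Let $R_1<R_2<\cdots$ be the positive zeros of $J_n$, and put $R_0=0$ and $a_j=|g(R_j)|$. These zeros are simple and $R_1>3$. As $j\to\infty$, we have $a_j\to1$ and $R_{j+1}-R_j\to\pi$. Hence $a_j\asymp1$, and for $r\ge1/2$ the value $|f(r)|$ is comparable to the distance from $r$ to the nearest positive zero.

### 2.2 Motion during one period

We need an averaging estimate that is uniform in the amplitude. Let $t_k=2\pi k$.

**Lemma 1.** *Suppose that on $[t_k,t_{k+1}]$ we have $\phi=\mathrm{Re}(\zeta e^{-it})+\phi_1$, where $\phi_1$ is $\sigma$-admissible and $\sigma\le1$. Suppose also that $|z(t_k)|\ge1/2$ and that $\mu=\epsilon|z(t_k)|^{-1/2}\le c$. Then $z$ varies by $O(\mu)$ during the period, and the increments over the period are*

$$\Delta r=2\pi\lambda\,[-f\sin y+O(\sigma+\mu)],\qquad \Delta y=2\pi\lambda\,[-g\cos y+O(\sigma+\mu)], \tag{6}$$

*with the right-hand sides evaluated at $t_k$.*

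*Proof.* By Section 2.1 we may take $\zeta=0$. Write $z(t_k)=ae^{i\theta}$.

Van der Corput's lemma [12, Ch. VIII] implies that, for $a\ge1/2$ and any interval $I$ of length at most $2\pi$,

$$\Big|\int_I b(t)\,e^{ia\cos(t-\theta)}dt\Big|\le Ca^{-1/2}\|b\|_{C^1(I)}. \tag{7}$$

Indeed, $I$ splits into boundedly many pieces on each of which either the second derivative of the phase has modulus at least $a/\sqrt2$, or the first derivative does and is monotone.

Write $q=a\cos(t-\theta)+\tilde q$, and let $D$ be the maximum of $|z(t)-z(t_k)|$ over the period. Then $|\tilde q|,|\dot{\tilde q}|\le D$. Applying (7) to the equation for $\dot Z$ gives $D\le C\mu(1+D)$. Hence $D=O(\mu)$.

Next we use the exact identity

$$\frac{d}{dt}\frac{r^2}{2}=\epsilon\dot\psi\sin(q-\psi). \tag{8}$$

The functions $\dot\psi e^{i(\tilde q-\psi)}$ and $e^{i(\tilde q-\psi)}$ differ from $ne^{-int}$ and $e^{-int}$, respectively, by $O(\sigma+\mu)$ in $C^1$. Moreover,

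$$\int_{t_k}^{t_{k+1}}e^{ia\cos(t-\theta)-int}dt=2\pi J_n(a)e^{-iy}. \tag{9}$$

Equations (7)–(9) give

$$\Delta(r^2/2)=-2\pi n\epsilon J_n(a)\sin y+O\big(\mu(\sigma+\mu)\big).$$

For the angle, we have

$$\Delta\theta=\frac{\epsilon}{a}\int_{t_k}^{t_{k+1}}\cos(t-\theta)\sin(q-\psi)\,dt+O(D^2/a^2).$$

By (7) and the derivative of (9) with respect to $a$, this equals

$$-\frac{2\pi\epsilon}{a}J_n'(a)\cos y+O\big(\mu(\sigma+\mu)/a\big).$$

Finally, $r-a=O(\mu)$ and $\lambda\asymp\mu/a$, which yields (6). ∎

### 2.3 The slow equations

We join the sampled values of $(r,y)$ by straight lines in $t$, and call the resulting polygonal curve the orbit. It depends continuously on the initial data, and $r-\rho=O(1)$ along it. Introduce the slow time $s$ by $ds=\lambda(r)\,dt$. From now on a prime denotes $d/ds$.

Over one period, $r$ and $y$ change by $O(\lambda)=O(\mu)$. For an arbitrary $h$-admissible modulation, Lemma 1 with $\zeta=0$ therefore gives

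$$r'=-f\sin y+O(h+\mu),\qquad y'=-g\cos y+O(h+\mu). \tag{10}$$

For the chirp we need more detail. Put

$$\omega=\frac{\dot\Theta}{\lambda}=\frac{2\beta}{5n}\sqrt{\frac\pi2}\,\Big(\frac{r^{5/2}}{\epsilon t}\Big)^{3/5}, \tag{11}$$

and suppose that $\omega\le1$ and $\epsilon t\ge1$. Then $\dot\Theta=O(\mu)$ and $|\ddot\Theta|\le C\dot\Theta^2$.

On the $k$th period take $\zeta=he^{i\Theta(t_k)}$, so that $\sigma=O(h\dot\Theta)$. At the end of the period the centre is reset, by the amount

$$\Delta\zeta=2\pi ih\dot\Theta e^{i\Theta}+O(h\dot\Theta^2).$$

This changes $z$ by $-\Delta\zeta$ and leaves $q-\psi$ unchanged. Adding its effect to (6), we obtain

$$\begin{aligned}
r'&=-f\sin y+h\omega\sin(\Theta-\theta)+O(\mu),\\
y'&=-g\cos y-\frac{nh\omega}{r}\cos(\Theta-\theta)+O(\mu).
\end{aligned} \tag{12}$$

The skeleton of the web is the zero set of the *level* $K=f(r)\cos y$. From (12),

$$\sqrt r\,\Big(\frac K{\sqrt r}\Big)'=h\omega\Big[g\cos y\,\sin(\Theta-\theta)+\frac nr f\sin y\,\cos(\Theta-\theta)\Big]+O(\mu). \tag{13}$$

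These equations hold for the true motion. Nothing has been discarded, and the rest of the proof uses only the stated bounds on the errors.

## 3 The infinite web

### 3.1 A route to infinity

Put $y_j=(-1)^{j+1}\pi/2$. We use two kinds of filament of the skeleton.

- *Spoke $j$* is the segment $y=y_j$, $R_j<r<R_{j+1}$. Without the perturbation terms in (12), the motion along it is outwards: $r'=|f|$.
- *Arc $j$* is the segment $r=R_j$, $|y|<\pi/2$. The motion along it runs from $y_{j-1}$ to $y_j$.

The route is spoke $j$, arc $j+1$, spoke $j+1$, and so on. Consecutive filaments meet at a saddle. The orbit must pass each saddle on the correct side, and this requires it to cross a ring on every arc.

If $\epsilon\le h^2$, we start at $r_0=1$ on spoke 0. Otherwise we start at the first midpoint $r_0=(R_j+R_{j+1})/2$, $j\ge1$, that exceeds $\epsilon^2h^{-4}$. In either case $\mu=O(h^2)$ along the route. We choose a starting time $t_0\in2\pi\mathbb Z$ with $\epsilon t_0=Lr_0^{5/2}+O(\epsilon)$.

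We work under the conditions

$$|K|\le h,\qquad \omega\le1. \tag{14}$$

For the orbits that we retain, both inequalities will turn out to be strict. By continuity they then never fail. Under (14), the perturbation terms in (12) are $O(h)$.

### 3.2 Passing a corner

Near a saddle on ring $j$, introduce an incoming coordinate $u$ and an outgoing coordinate $v$:

$$(u,v)=\big((-1)^{j-1}f,\ \cos y\big)\quad\text{at the start of arc }j,$$

$$(u,v)=\big(\cos y,\ (-1)^jf\big)\quad\text{at its end}.$$

Put $\ell=uv=\pm K$ and $\kappa=h^{1/4}$. The *corner* is the neighbourhood $|u|,|v|\le\kappa$ of the saddle.

**Lemma 2.** *Let an orbit enter a corner through $u=\kappa$, with $h^{11/10}\le\ell\le h/2$. Then it leaves through $v=\kappa$ with level $\ell(1+o(1))$, after a slow time*

$$a_j^{-1}\big[\ln(\kappa^2/\ell)+o(1)\big]. \tag{15}$$

*The real time taken is (15) divided by $\lambda(R_j)$, with the same form of error.*

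*Proof.* In the corner, (12) gives

$$u'=-(a_j+O(\kappa))u+O(h),\qquad v'=(a_j+O(\kappa))v+O(h).$$

The orbit cannot leave through $|u|=\kappa$. Initially $v=\ell/\kappa\ge h^{17/20}$, so $v$ increases and $(\ln v)'=a_j+O(h^{3/20})$. This gives (15), which is $O(L)$.

We also have $(uv)'=O(\kappa)uv+O(h\kappa)$. The total change in $uv$ is thus $O(\kappa L\ell+h^{5/4}L)=o(\ell)$. Finally, $\lambda(r)=\lambda(R_j)(1+O(\kappa))$ in the corner. ∎

### 3.3 Running along a filament

Between corners, put $V=\cos y$ on an arc and $V=|f|$ on a spoke. Then $V\ge\kappa$, so by (14) the other factor of $K$ is at most $h^{3/4}$ in modulus. Equation (12) gives

$$|y'|=a_jV\big(1+O(h^{3/4})\big)\ \text{ on arc } j,\qquad r'=V\big(1+O(h^{3/4})\big)\ \text{ on a spoke},$$

with the motion in the direction of the route. Integrating these equations yields three facts.

1. The slow time spent on arc $j$ is $2a_j^{-1}\ln(1/\kappa)+O(1)$. On spoke $j$ it is $(a_j^{-1}+a_{j+1}^{-1})\ln(1/\kappa)+O(1)$. The first term is absent for the initial part-spoke.

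2. The real times needed to reach the middle and the end of a filament are the same for all orbits, up to $o(1/\lambda)$. This is because $h^{3/4}L=o(1)$.

3. Let $s_m$ be the moment of passing the middle, or the starting moment for the initial part-spoke. Then $V\le Ce^{-c|s-s_m|}$, and $V\ge c$ for $|s-s_m|\le c$. This is because $V$ is comparable to the distance from the nearer saddle.

The arrival times depend continuously on the initial data, since the sections defining them are crossed strictly monotonically.

We can now check that the chirp keeps pace with the orbit. By Lemma 2 and fact 1, advancing by one ring takes a slow time $\asymp L$. It therefore adds an amount $\asymp Lr^{3/2}$ to $\epsilon t$, and an amount $\asymp1$ to $r$. Given our choice of $t_0$, it follows from this and (11) that all along the route

$$\epsilon t\asymp Lr^{5/2},\qquad \omega\asymp\omega_*:=L^{-3/5}. \tag{16}$$

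The constants here were obtained using only (14) and the level bounds in Lemma 2. For small $h$, (16) makes the second inequality in (14) strict.

### 3.4 Change of level along a filament

Put $M=h\omega_*$ for an arc and $M=h\omega_*/R_{j+1}$ for spoke $j$. Let $\Theta_m$ be the value of $\Theta$ at $s_m$.

**Lemma 3.** *If an orbit enters a filament with $|K_{\rm in}|\le ch$, then $|K|<h$ along it, and*

$$K_{\rm out}=\gamma K_{\rm in}+\mathcal M+O(h^{3/2}),\qquad \gamma=\sqrt{r_{\rm out}/r_{\rm in}},\qquad |\mathcal M|\le CM. \tag{17}$$

*For each complete filament there is a phase $\chi$ such that $\mathcal M\ge cM$ when $\Theta_m\equiv\chi$, and $\mathcal M\le-cM$ when $\Theta_m\equiv\chi+\pi$, modulo $2\pi$.*

*Proof.* Integrate (13). On an arc the second term in the bracket is $O(h^{3/4})$, and on a spoke the first is. This term and the error $O(\mu)$ together contribute $O(h^{7/4}L)=O(h^{3/2})$. What remains is

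$$\mathcal M=\pm M\int b\,V\sin(\Theta-\theta)\,ds\quad\text{(arc)},$$

$$\mathcal M=\pm M\int b\,V\cos(\Theta-\theta)\,ds\quad\text{(spoke)}.$$

The sign is fixed for each filament, and $b(s)$ is a positive weight with $b\asymp1$, by (16). Fact 3 gives $|\mathcal M|\le CM=o(h)$. The same bound holds for the partial integrals, so $|K|<h$ throughout.

Since $\Theta'=\omega$, we have $|\Theta-\Theta_m|\le C\omega_*|s-s_m|$. By fact 3, replacing $\Theta$ by $\Theta_m$ changes $\mathcal M$ by only $O(M\omega_*)$.

On an arc, $\theta=\pi/2+y/n$. For $\Theta_m\equiv\pi$ and $\Theta_m\equiv0$ the sine then equals $\cos(y/n)$ and $-\cos(y/n)$, respectively. The function $\cos(y/n)$ is nonnegative on the arc and bounded below near its middle.

On a spoke, $\theta$ is constant up to $O(h^{3/4})$. The cosine is therefore $\pm1+o(1)$ at two opposite phases.

In both cases the claim follows from the lower bound in fact 3. ∎

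### 3.5 Construction of the orbit

Orbits with a smaller level linger longer in a corner, so they meet a different phase of the chirp on the next filament. Among them we can select those whose level changes as required. We now make this selection precise.

Put $\Lambda=\exp(L^{2/3})$, and note that $\Lambda=h^{-o(1)}$. Call spoke $j$ *inner* if $R_{j+1}\le h^{-1/20}$, and *outer* otherwise. Assign to the corners at both ends of a spoke the scale

$$w=h^{21/20}/L\quad\text{(inner spoke)},\qquad w=h/L\quad\text{(outer spoke)}.$$

These scales have the following properties.

- On an arc or an inner spoke, $h^{3/2}$ and the scales $w$ at both ends are $o(M)$.
- On an outer spoke, $M+h^{3/2}=o(w/\Lambda)$ and $\gamma=1+o(1)$.
- Every level in $[w/(2\Lambda),2w]$ satisfies the hypotheses of Lemmas 2 and 3.

Consider the initial conditions $z(t_0)=r_0e^{i\theta}$ with $y=y_j+\xi$ and $|\xi|\le ch$, where $j$ is the starting spoke. Call a compact interval of $\xi$ *good* for a given corner if three conditions hold.

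(a) All its orbits follow the route up to that corner. They enter it at continuously varying times $t(\xi)$, with levels $\ell(\xi)\in[w/(2\Lambda),2w]$.

(b) Its two endpoints can be labelled $\xi_-$ and $\xi_+$ so that $\ell(\xi_-)\le2w/\Lambda$ and $\ell(\xi_+)\ge w/2$.

(c) $t(\xi_-)\ge t(\xi_+)-B/(\omega_*\lambda)$. Here $\lambda$ is evaluated at the saddle, and $B$ is a constant depending only on $n$ and $\beta$, fixed below.

We shall repeatedly use an elementary fact. If the range of a continuous function on a compact interval contains $[\alpha_1,\alpha_2]$, then some subinterval is mapped onto $[\alpha_1,\alpha_2]$ with endpoints going to endpoints.

*The first corner.* At the two ends of the initial family, $K$ has opposite signs and size $\asymp h$. By (17), this is still true at the end of the initial spoke. Hence some subinterval is mapped by $\ell$ onto $[w/\Lambda,w]$, endpoints to endpoints. Its arrival times agree up to $o(1/\lambda)$, so it is good.

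*An arc or an inner spoke.* Take a good interval for the preceding corner. By (b) and Lemma 2, the orbit $\xi_-$ stays in that corner longer than $\xi_+$, by at least $cL^{2/3}/\lambda$. The possible head start allowed by (c) is only $BL^{3/5}/\lambda$. By fact 2, $\xi_-$ therefore reaches the middle of the filament later, by at least $cL^{2/3}/\lambda$.

By (16), $\dot\Theta\asymp\omega_*\lambda$ between these two moments. So $\Theta_m$ varies over the interval by at least $cL^{1/15}$, which exceeds $3\pi$ for small $h$.

Choose a subinterval that $\Theta_m$ maps onto $[\chi+2\pi k,\chi+2\pi k+\pi]$ for some integer $k$, endpoints to endpoints. By Lemma 3, the values of $K_{\rm out}$ at its ends have opposite signs and size at least $cM$.

Let $\tilde w$ be the scale of the next corner. Since $\tilde w=o(M)$, a further subinterval is mapped by the next level $\ell=\pm K_{\rm out}$ onto $[\tilde w/\Lambda,\tilde w]$, endpoints to endpoints. This gives (a) and (b).

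On this subinterval $\Theta_m$ varies by at most $\pi$. By (16) and fact 2, the arrival times vary by at most $C/(\omega_*\lambda)$, with $C$ independent of $B$. We take $B$ to be this constant, which gives (c).

*An outer spoke.* Such a spoke follows an arc, so the levels entering its first corner fill exactly $[w/\Lambda,w]$. The corner and the spoke together multiply each level by $1+o(1)$. Also, $\ell=(-1)^jK$ at both ends of spoke $j$. Thus (a) and (b) hold at the next corner, for the same interval. The corner delays $\xi_-$ relative to $\xi_+$ as above, so (c) holds too.

We obtain a nested sequence of nonempty compact intervals, one for each corner. Any $\xi$ in their intersection gives an orbit that follows the entire route.

### 3.6 Rate of growth

On this orbit, $\ln(1/\ell)=L+O(L^{2/3})$ at every sufficiently distant corner. Advancing by one ring involves two corners, one arc and one spoke. Since $a_j\to1$, Lemma 2 and fact 1 give, for large $j$, a total slow time

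$$2\big[L-2\ln(1/\kappa)\big]+4\ln(1/\kappa)+O(L^{2/3})=2L+O(L^{2/3}).$$

During this time $r$ increases by an amount tending to $\pi$. For large $j$, therefore,

$$\frac{\Delta(r^{5/2})}{\Delta t}=\frac52\,n\epsilon\sqrt{\frac2\pi}\;\frac{\pi}{2L}\big(1+O(L^{-1/3})\big)=\frac{A\epsilon}{L}\big(1+O(L^{-1/3})\big).$$

Summing over the rings proves (3).

For $t\ge t_0$ we have $|\ddot\Theta|\le\dot\Theta\le1$. Hence $|\dot\phi|\le h$ and $|\ddot\phi|\le h[(1-\dot\Theta)^2+|\ddot\Theta|]\le h$, so (2) is admissible. The bounds on $\rho(t_0)$ follow from the choice of $r_0$. Theorem 1 is proved. ∎

## 4 Limits and extensions

### 4.1 The speed limit

*Could a cleverer modulation carry the orbit outwards faster?* We show that it cannot, because every sustained advance requires slow passages near the saddles.

Fix an $h$-admissible modulation. Choose $r_*\ge 1/h$ so large that $\mu\le h$ for $r\ge r_*$. In that region, (5) and (10) give

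$$X'=-\cos X\sin y+O(h),\qquad y'=\sin X\cos y+O(h). \tag{18}$$

Thus $K_0=\cos X\cos y$ satisfies $K_0'=O(h)$. Consider a window of slow time of length $L^2$, and put $\eta=hL^3$.

If $|K_0|>\eta$ at some moment in the window, then $K_0$ does not vanish in it. Hence $X$ changes by less than $\pi$.

Otherwise $|K_0|\le\eta$ throughout. Define a *radial zone* by $|\cos X|\ge2\sqrt\eta$ and an *angular zone* by $|\cos y|\ge2\sqrt\eta$. The orbit cannot be in both at once.

In the radial zone, $|\cos y|\le\sqrt\eta/2$. So $X$ is monotone there, with $|X'|=|\cos X|(1+O(\sqrt\eta))$. Crossing one component of this zone takes a slow time

$$\big(1+O(\sqrt\eta)\big)\int\frac{dX}{|\cos X|}=\ln(1/\eta)+o(1)\ge L-3\ln L-1 .$$

The same statements hold for $y$ in the angular zone.

If $X$ increases by $(m+1)\pi$ or more, the orbit crosses $m$ consecutive radial components in the outward direction. Each outward crossing requires $\cos X\sin y<0$, and $\cos X$ alternates in sign from one component to the next. So $\sin y$ vanishes between consecutive crossings. At that moment the orbit is in the angular zone, which it must then cross completely, because $y$ is monotone there. Therefore

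$$(2m-1)(L-3\ln L-1)\le L^2 .$$

In both cases, the increase of $r$ over the window is at most $\pi L/2+O(\ln L)$.

Within a window, $r$ varies by $O(L^2)$, so its relative variation is $O(hL^2)$. Converting to real time gives

$$\Delta(r^{5/2})\le\frac{A\epsilon}{L}\Big(1+C\frac{\ln L}{L}\Big)\Delta t .$$

For any large $t$, sum this inequality over consecutive windows. Begin at the last entry into $r\ge r_*$, or at the initial time if the orbit has never left that region. The amplitude at that moment is bounded independently of $t$. The unfinished last window changes $r^{5/2}$ by a relative amount $O(L^2/r)$, which does not affect the upper limit. This proves Theorem 2. ∎

### 4.2 Inexact resonance

Now let the wave have any irrational frequency $\nu=n+\delta$. We add a second tone, of any fixed depth $0<b\le1$:

$$\psi=\psi_0+\phi,\qquad \psi_0=\nu t-b\sin\delta t .$$

**Corollary.** *Put $\epsilon_1=\epsilon J_1(b)$, and let $\phi$ be the chirp (2) with $\epsilon_1$ in place of $\epsilon$. For $0<h<h_0$ there is a solution satisfying (3) with $\epsilon_1$ in place of $\epsilon$.*

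*Proof.* We have

$$e^{-i\psi_0(t)}=\sum_l J_l(b)\,e^{-i[n+(1-l)\delta]t},$$

and only the term $l=1$ has an integer frequency. Since $\sum l^2|J_l(b)|<\infty$, dominated convergence gives

$$W_N(t):=\frac1N\sum_{m=0}^{N-1}e^{-i\psi_0(t+2\pi m)}\longrightarrow J_1(b)e^{-int},$$

uniformly on the real line, together with two derivatives. Fix $N$ so that the difference is at most $h^2J_1(b)$ in $C^2$.

Repeat Section 2 with blocks of $N$ periods in place of single periods. The free oscillation is $2\pi$-periodic. The leading integrals over a block therefore reduce to $N$ times an integral over one period, with $W_N$ in place of $e^{-int}$ and $i\dot W_N$ in place of $ne^{-int}$.

By (7), we obtain (12) with $\lambda$ defined through $\epsilon_1$, and with an error $O(h^2)+C_1\mu$. Here $C_1$ may also depend on $N$, $b$ and $\nu$. Start at a radius so large that $C_1\mu\le h^2$. Section 3 then applies unchanged. ∎

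The detuning need not be small. The price is that we no longer control the starting amplitude.

### 4.3 Typical orbits

By continuity, an open set of initial conditions accompanies the orbit of Theorem 1 up to any prescribed energy. We have not shown that a set of positive area accompanies it for ever. However, if no rate is required, almost all orbits can be made to escape.

**Proposition.** *For all $\epsilon,h>0$ there is an $h$-admissible modulation for which almost every solution of (1) is unbounded.*

*Proof.* Call a *pulse* an $h$-admissible function on one period that vanishes near both ends. Let $P$ be the unmodulated period map, which preserves area.

The linear response to a small pulse $\phi$ satisfies

$$\ddot{\tilde q}+[1-\epsilon\cos(q-nt)]\,\tilde q=-\epsilon\cos(q-nt)\,\phi .$$

The cosine cannot vanish identically, since $q=nt+\text{const}$ is not a solution. On an interval where it is nonzero, the right-hand side can be any smooth compactly supported force. The response therefore spans the phase plane. By the implicit function theorem, a pulse can take any point sufficiently near a state $Y$ to any point sufficiently near $P(Y)$.

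Let $S$ be the set of states reachable from a given state by sequences of pulses. We have just shown that $P(\overline S)\subset\operatorname{int}S$. If $S$ were bounded, $P(\overline S)$ would be a compact subset of a nonempty bounded open set, and would have strictly smaller area than $\overline S$. This contradicts area preservation, so $S$ is unbounded.

Now choose the pulses independently at random from a countable dense set, giving each a positive probability. Fix a closed disc. By the preceding paragraph, continuity and compactness, there are $N$ and $p>0$ such that an orbit starting anywhere in the disc leaves it within $N$ periods with probability at least $p$. Each orbit therefore leaves each disc almost surely. Fubini's theorem completes the proof. ∎

## 5 Superlattices in electric and magnetic fields

Consider an electron in a miniband of width $W$, in a superlattice of period $d$ along the $x$ axis. Its energy is

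$$\tfrac12W\big[1-\cos(p_xd/\hbar)\big]+\frac{p_y^2+p_z^2}{2m^*}.$$

Apply an electric field $(-F(t),0,0)$ and a magnetic field $B(\cos\alpha,0,\sin\alpha)$. We follow the reduction of Fromhold et al. [3]. Measure time in units of $1/\omega_0$, where $\omega_0=eB\cos\alpha/m^*$, and put

$$q=\frac{p_zd\tan\alpha}{\hbar},\qquad \psi=q+\frac{p_xd}{\hbar}+\pi .$$

The semiclassical equations of motion become $\ddot q+q=\epsilon\sin(q-\psi)$, with

$$\epsilon=\frac{m^*Wd^2\tan^2\alpha}{2\hbar^2},\qquad \dot\psi=\frac{edF}{\hbar\omega_0},\qquad \dot x=\frac{Wd}{2\hbar\omega_0}\sin(q-\psi).$$

The transverse kinetic energy is proportional to $E$.

Let the dc field $F_0$ be resonant, so that $edF_0/\hbar=n\omega_0$. The modulation (2) is then produced by $F=F_0(1+\dot\phi/n)$. This adds a chirped ac field, close to the cyclotron frequency, of relative amplitude at most $h/n$. By Theorem 1 there are electron trajectories whose transverse energy grows as $t^{4/5}$. By Theorem 2 no admissible ac field improves on this growth to leading order.

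These electrons also move without bound along the axis. By (8),

$$n\epsilon\int\sin(q-\psi)\,dt=E-\epsilon\int\dot\phi\sin(q-\psi)\,dt+O(1),$$

where $O(1)$ here denotes a term bounded in time. By (7), each period contributes $O(h\epsilon\rho^{-1/2})$ to the term containing $\dot\phi$. By (3), the sum of these contributions is $O(hLE)$ at large times. Hence

$$x(t)=\frac{Wd}{2\hbar\omega_0n\epsilon}\,E(t)\,\big(1+O(hL)\big),$$

and the displacement also grows as $t^{4/5}$. The speed limit of Theorem 2 concerns the energy only, not the displacement.

These statements apply to the collisionless single-miniband model. With scattering, the resonant peaks of the drift velocity arise from regular motion on much shorter time scales, as Soskin, Khovanov and McClintock have shown [13]. We therefore make no prediction about the dc current.

## 6 Conclusions

The finite enlargement of the cobweb found in [4,5] can be replaced by an infinite one. A weak tone near the oscillator frequency moves the centre of the web, and a chirp keeps this motion matched to the ever slower dynamics of the outer cells. For a sufficiently weak wave, a single orbit then runs from the innermost cell to infinity.

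The energy on this orbit grows at the largest rate that a modulation of the given size allows, to leading order. The rate depends on the modulation depth only through its logarithm. With a second tone, escape at a corresponding rate also occurs at any irrational wave frequency.

The results are asymptotic in $h$, and we have not estimated $h_0$. It remains open whether the chirp (2) itself accelerates a set of positive area for all time.
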